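# High-temperature quantum Gibbs states keep a finite Markov length under arbitrary single-site noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise acting independently on the sites of a many-body system can create conditional dependence between distant regions. Zhang and Gopalakrishnan showed that this does not happen at high temperature for classical systems, or for commuting Hamiltonians under a restricted class of unital channels. They conjectured that the restrictions are unnecessary. We prove the conjecture. For every $k$-local Hamiltonian of strength $J$ per site, every inverse temperature $\beta\le 1/(100kJ)$ and every choice of single-site channels, the conditional mutual information of the output decays exponentially, with a boundary prefactor. The constants do not depend on the channels, the geometry or the local dimensions. The proof differentiates a recursion for the state with respect to the signal strength, as is done for likelihood ratios in hidden Markov models.

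## 1. Introduction

Conditional independence makes Gibbs distributions tractable, and noise can destroy it. For a quantum state it is measured by the conditional mutual information (CMI)
$$I(A:C\mid B)=S(AB)+S(BC)-S(B)-S(ABC),$$
where $A,B,C$ are disjoint sets of sites and $S$ is the von Neumann entropy of the marginal. A state has *finite Markov length* if its CMI decays exponentially in the distance from $A$ to $C$. A lost region can then be rebuilt from its surroundings [8], and divergence of the Markov length is used to locate transitions between mixed-state phases [19]. For noiseless Gibbs states of noncommuting Hamiltonians, much is now known [1, 4, 13]. Recent preprints announce a uniform Markov property at high temperature [11] and a global one at every temperature [21]. A finite Markov length, however, need not survive even weak local noise [17].

The basic model for this effect is a quantum version of the hidden Markov model. The hidden object is a Gibbs state. Each site passes through its own channel, and only the outputs are available. Zhang and Gopalakrishnan [20] showed that at low temperature the outputs can have long-range CMI. At high temperature they proved exponential decay in two cases: classical systems, and commuting Hamiltonians under unital channels that preserve commutation. They conjectured the same conclusion for noncommuting Hamiltonians and nonunital channels. Their quantum argument expands the logarithm of the output state in powers of $\beta$. Without commutation, this runs into the known gap in [14]; see [2].

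We prove the conjecture by a method taken from Chi's analysis of classical hidden Markov chains [6]. There the strength of the signal is a parameter, and the recursion for likelihood ratios is differentiated with respect to it. The derivatives obey the same contraction as the ratios, up to a source term, so distant observations have geometrically small influence on them. The following example indicates which recursion should be differentiated in the quantum case.

**Example 1.1.** Let $\xi_1,\dots,\xi_n\in\{\pm1\}$ be an Ising chain with unit couplings and free ends, so that $\mathsf E(\xi_t\mid \xi_{t+1},\dots,\xi_n)=r\xi_{t+1}$ with $r=\tanh\beta$. Site $t$ emits a qubit in the pure state $\sigma+\xi_tv$, where
$$\sigma=\begin{pmatrix}1-p&0\\0&p\end{pmatrix},\qquad v=\sqrt{p(1-p)}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad 0<p<\tfrac12 .$$
This channel is not unital, and its outputs do not commute. For $n=2$ the output is $\rho=\sigma\otimes\sigma+r\,v\otimes v$. Its likelihood ratio against independence satisfies
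$$\|\rho(\sigma\otimes\sigma)^{-1}-1\|=r(1-p)/p .$$
At any fixed $\beta>0$, this is unbounded as the channel varies.

There is a recursion that involves no division. Let $\rho_{\ge t}=\mathsf E\bigotimes_{j\ge t}(\sigma+\xi_jv)$, and let $m_t$ be the same expectation with an extra factor $\xi_t$. With $\rho_{\ge n+1}=1$ and $m_{n+1}=0$,
$$\rho_{\ge t}=\sigma\otimes\rho_{\ge t+1}+r\,v\otimes m_{t+1},\qquad m_t=v\otimes\rho_{\ge t+1}+r\,\sigma\otimes m_{t+1}.$$
Eliminating the $m_t$ gives
$$\rho=\sigma\otimes\rho_{\ge2}+\sum_{j=2}^n r^{j-1}\bigl(v\otimes\sigma^{\otimes(j-2)}\otimes v\bigr)\otimes\rho_{\ge j+1}.\tag{1.1}$$
Each term discards some sites of $\rho$ and replaces them by a fixed operator. The weights decay geometrically, and the operator in parentheses lies between $-\sigma^{\otimes j}$ and $\sigma^{\otimes j}$ for every $p$. Both properties persist if further channels are applied to the sites.

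Three obstacles lie between the example and the conjecture.

First, (1.1) was derived from the linear order of the sites and a classical hidden chain. Contraction results for quantum chains generated by full-rank channels [3, 10] also rely on a linear order. We obtain the analogue of (1.1) on any graph by solving Kirkwood–Salsburg equations, in the polymer form of [9], with replacement maps in place of ratios of partition functions.

Second, the coefficients in (1.1) are not positive. The identity gives only a signed recovery map, of the kind considered in [5], and such a map does not by itself bound the CMI. We instead differentiate the identity in the signal strength at one site. This yields linear inequalities for the local variations of the *score*, the quantum counterpart of the derivative of the log-likelihood. They have the form familiar from Dobrushin's comparison method [7] and from the covariance estimates of [16].

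Third, a quantum model has a family of scores, and the CMI involves all of them through a standard integral representation [15, 18]; see the Appendix. The inner products that define these scores are linear in the state, so one argument covers the whole family.

The claim of novelty concerns arbitrary noise. None is made for the noiseless special cases, and we have not compared our bounds in detail with those of [11, 21].

Section 2 states the main results. Section 3 gives explicit bounds for terms of bounded size, a consequence for derivatives of the entropy, and examples. Proofs are in Section 4.

## 2. Main results

### 2.1. A hidden-state setup

Let $V$ be a finite set of sites, each carrying a finite-dimensional Hilbert space. Let $\mathcal A_X$ be the algebra of operators on $X\subset V$, regarded as a subalgebra of $\mathcal A_V$ when convenient. Write $\|\cdot\|$ for the operator norm, $\operatorname{tr}_X$ for the partial trace over $X$, and $\tau_X$ for the normalized partial trace. The map $\tau_X$ is unital and does not increase the norm. The marginal of a state $\rho$ on $X$ is $\rho_X$, with $\rho_\emptyset=1$. Given one-site states $\sigma_x$, put $\sigma_X=\bigotimes_{x\in X}\sigma_x$. Logarithms are natural.

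A *product channel* is a map $\mathcal N=\bigotimes_x\mathcal N_x$, where each $\mathcal N_x$ is completely positive and trace preserving, with any finite output dimension. Output dimension one amounts to discarding the site.

Given a finite family of nonempty sets $X_i\subset V$, $i\in\mathcal I$, call two sites adjacent if some $X_i$ contains both. Let $\operatorname{dist}$ be the resulting graph distance, and let $\partial A$ be the set of sites of $A$ adjacent to $V\setminus A$. For $T\subset\mathcal I$, put $X_T=\bigcup_{i\in T}X_i$.

Inequalities between matrices indexed by $V$ are entrywise. For a nonnegative matrix $\mathsf M$ with all row sums less than 1, put
$$\mathsf M^+=\mathsf M+\mathsf M^2+\cdots=\mathsf M(1-\mathsf M)^{-1}.$$
Call such a matrix *$\eta$-small* if, in addition, its diagonal entries are at most $\eta$.

**Assumptions.** Fix $\eta\in(0,1/2]$. We use the following conditions on a state $\rho$.

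1. There are states $\sigma_x$ and, for $z\in X\subset V$, Hermitian operators $\omega_{z,X}\in\mathcal A_X$ and numbers $\varepsilon_{z,X}\ge0$, such that for every $z$,
$$\rho=\sigma_z\otimes\rho_{V\setminus z}+\sum_{X\ni z}\omega_{z,X}\otimes\rho_{V\setminus X},\qquad \pm\omega_{z,X}\le\varepsilon_{z,X}\,\sigma_X.\tag{2.1}$$

2. The matrix $\Gamma_{zu}=2\sum_{X\ni z,u}e^{2\eta|X|}\varepsilon_{z,X}$ is $\eta$-small.

3. $\rho=M/\operatorname{tr}M$ with $M=\sum_{T\subset\mathcal I}W_T$. Here $W_T\in\mathcal A_{X_T}$ is Hermitian, $W_\emptyset=1$, and for some numbers $u_i\ge0$,
$$\|W_T\|\le\prod_{i\in T}u_i,\qquad W_{T\cup T'}=W_TW_{T'}\quad\text{if }X_T\cap X_{T'}=\emptyset .$$

4. The matrix $\mathsf J_{xy}=6\sum_{i:\,x,y\in X_i}e^{5\eta|X_i|}u_i$ is $\eta$-small.

**Remarks.**

1. Assumption 1 is the general form of (1.1). Assumptions 1 and 2 pass from $\rho$ to $\mathcal N(\rho)$ with the same $\Gamma$ (Lemma 4.3). They impose no lower bound on the eigenvalues of $\sigma_x$.

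2. Assumptions 3 and 4 are needed only for the hidden state, where they are easy to check.

### 2.2. Scores and conditional mutual information

Let $H=\sum_{i\in\mathcal I}h_i$, where the $h_i\in\mathcal A_{X_i}$ are Hermitian and need not commute. Suppose that
$$|X_i|\le k\quad\text{for all }i,\qquad \sum_{i:\,x\in X_i}\|h_i\|\le J\quad\text{for all }x.$$

**Theorem 2.1.** *Let $0\le\beta\le1/(100kJ)$ and $\rho=e^{-\beta H}/\operatorname{tr}e^{-\beta H}$. Put $\mathsf H_{xy}=20\beta\sum_{i:\,x,y\in X_i}\|h_i\|$. For every product channel $\mathcal N$ and all disjoint $A,B,C\subset V$,*
$$I(A:C\mid B)_{\mathcal N(\rho)}\le\sum_{x\in A,\,y\in C}(\mathsf H^+_{xy})^2\le2\min(|\partial A|,|\partial C|)\,(20\beta kJ)^{2\operatorname{dist}(A,C)}.\tag{2.2}$$

This proves the conjecture of [20], including its boundary prefactor. The three sets need not cover $V$, and $B$ need not separate $A$ from $C$. Channels on disjoint blocks of bounded size are covered by merging each block into one site.

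The power of $\beta$ in (2.2) cannot be improved: two spins of an Ising chain at distance $d$ have mutual information at least $\frac12(\tanh\beta)^{2d}$. Some restriction on $\beta$ is necessary, by the low-temperature examples of [20]. The constant 100 has not been optimized.

To state the underlying estimate, fix a site $x$ and give its signal the strength $s\in[0,1]$:
$$\rho(s)=s\rho+(1-s)\,\sigma_x\otimes\rho_{V\setminus x}.\tag{2.3}$$
A dot denotes the derivative in $s$. Under Assumptions 1 and 2, $\rho(s)$ has the same support as $\sigma_V$ (Lemmas 4.3 and 4.4). We restrict each site $z$ to the support of $\sigma_z$, so that $\rho(s)$ is invertible.

For $\lambda\in[0,1]$ and Hermitian $\nu$, define the Hermitian form
$$\langle F,F'\rangle_\nu=\operatorname{tr}\bigl[F^\dagger\bigl(\lambda F'\nu+(1-\lambda)\nu F'\bigr)\bigr].\tag{2.4}$$
It is linear in $\nu$. When $\nu\ge0$ it is positive semidefinite, and we write $\|F\|_\nu^2=\langle F,F\rangle_\nu$. The *score* $L=L_{s,\lambda}$ is the unique operator such that
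$$\langle F,L\rangle_{\rho(s)}=\operatorname{tr}(F^\dagger\dot\rho)\qquad\text{for all }F\in\mathcal A_V.\tag{2.5}$$
In the classical case, $L$ is the derivative of $\ln\rho(s)$.

Theorem 2.1 rests on the next two results. The first says that the score for the signal at $x$ hardly depends on a distant site $y$.

**Theorem 2.2.** *Let Assumptions 1 and 2 hold.*

1. *For $y\ne x$ and all $s,\lambda\in[0,1]$,*
$$\min_{F\in\mathcal A_{V\setminus y}}\|L_{s,\lambda}-F\|_{\rho(s)}^2\le2(\Gamma^+_{yx})^2 .$$

2. *For every product channel $\mathcal N$ and all disjoint $A,B,C\subset V$,*
$$I(A:C\mid B)_{\mathcal N(\rho)}\le\sum_{x\in A,\,y\in C}(\Gamma^+_{yx})^2 .$$

**Theorem 2.3.** *Assumptions 3 and 4 imply Assumptions 1 and 2, with the same $\eta$, with every $\sigma_x$ maximally mixed, and with $\Gamma^+\le\mathsf J^+$.*

## 3. Terms of bounded size

### 3.1. An explicit bound

When the sets $X_i$ have bounded size, Assumption 4 follows from a single numerical condition.

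**Proposition 3.1.** *Let Assumption 3 hold, with $|X_i|\le k$ for all $i$ and*
$$\bar u:=\max_x\sum_{i:\,x\in X_i}u_i\le\frac1{90k}.$$
*Then Assumption 4 holds with $\eta=1/(5k)$, and $\mathsf J_{xy}\le18\sum_{i:\,x,y\in X_i}u_i$. For every product channel $\mathcal N$ and all disjoint $A,B,C$,*
$$I(A:C\mid B)_{\mathcal N(\rho)}\le2\min(|\partial A|,|\partial C|)\,(18k\bar u)^{2\operatorname{dist}(A,C)}.\tag{3.1}$$

### 3.2. Derivatives of the entropy

On a lattice, Theorem 2.1 also excludes singularities of any finite order in the entropy per site as the noise is varied.

**Proposition 3.2.** *In the setting of Theorem 2.1, let $V\subset\mathbb Z^D$ and let every $X_i$ have $\ell^\infty$-diameter at most $R$, where $R\ge1$. Let $\mathcal N_x^0,\mathcal N_x^1$ be channels with a common output space of dimension at most $q$. Put*
$$\rho^p=\bigotimes_x\bigl[(1-p)\mathcal N_x^0+p\,\mathcal N_x^1\bigr](\rho).$$
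*For $n\ge1$ and $p_0\in(0,1/2)$, there is a constant $c=c(n,p_0,D,R,q)$ such that*
$$\Bigl|\frac{d^n}{dp^n}S(\rho^p)\Bigr|\le c\,|V|,\qquad p_0\le p\le1-p_0 .$$

### 3.3. Examples

**Example 3.1** (Power-law interactions). Let $V\subset\mathbb Z^D$, $\alpha>D$ and $\mathsf F_{xy}=(1+|x-y|)^{-\alpha}$. Suppose $|X_i|\le k$ and $\sum_{i:\,x,y\in X_i}\|h_i\|\le J\mathsf F_{xy}$ for all $x,y$. For any $z$, one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. Hence $\mathsf F^2\le K\mathsf F$ with $K=2^{\alpha+1}\sum_{z\in\mathbb Z^D}(1+|z|)^{-\alpha}$. If $\beta J\le\min\{1/(100k),1/(40K)\}$, then $\mathsf H^+\le40\beta J\,\mathsf F$. Thus, under any product channel,
$$I(A:C\mid B)\le(40\beta J)^2\sum_{x\in A,\,y\in C}(1+|x-y|)^{-2\alpha}.$$
A single Ising bond between $x$ and $y$ shows that the exponent cannot be improved.

**Example 3.2** (Weak correlated noise). Before applying the product channel, pass the Gibbs state through a sequence of channels $\mathrm{id}+\Delta_j$. They may act on overlapping sets $X_j$ of size at most $k$. Add the labels $j$ to $\mathcal I$, and let $u_j$ be the completely bounded norm of $\Delta_j$ with respect to the operator norm.

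For a set $T$ of Hamiltonian terms and a set $T'$ of channels, define $W_{T\cup T'}$ by applying the maps $\Delta_j$, $j\in T'$, in their given order, to the operator $W_T$ of (4.12). Maps and operators on disjoint sets factorize, so Assumption 3 holds, with $u_i=e^{\beta\|h_i\|}-1$ for the Hamiltonian terms. Therefore (3.1) holds once $\bar u\le1/(90k)$. In particular, at high enough temperature, sufficiently weak circuits of bounded depth cannot produce the instability found in [17].

**Example 3.3** (Shallow circuits with a weak signal). Let $\nu$ be the output of a circuit of channels on sites of dimension $q$, with a product input. Take $\mathcal I=V$, and let $X_x\ni x$ be the backward light cone of $x$. Suppose that each cone has at most $k$ sites and each site lies in at most $m$ cones. Apply the depolarizing channel $\tau_x+s(1-\tau_x)$ at every site. The result is proportional to $\sum_TW_T$, where
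$$W_T=(qs)^{|T|}\prod_{x\in T}(1-\tau_x)\,\nu_T .$$
Outputs with disjoint cones are independent, so Assumption 3 holds with $u_x=2qs$. Thus (3.1) holds for $0\le s\le1/(180qkm)$, whatever single-site processing follows.

## 4. Technical details

### 4.1. Some inequalities

**Lemma 4.1.** *If $\pm\nu\le\mu$, then $|\langle F,F'\rangle_\nu|\le\|F\|_\mu\|F'\|_\mu$.*

*Proof.* The operators $\nu_\pm=(\mu\pm\nu)/2$ are positive semidefinite, with difference $\nu$ and sum $\mu$. Two applications of the Cauchy–Schwarz inequality give
$$|\langle F,F'\rangle_\nu|\le\|F\|_{\nu_+}\|F'\|_{\nu_+}+\|F\|_{\nu_-}\|F'\|_{\nu_-}\le\|F\|_\mu\|F'\|_\mu .\qquad\square$$

Call a nonempty $T\subset\mathcal I$ *connected* if the graph joining $i,j\in T$ whenever $X_i\cap X_j\ne\emptyset$ is connected. The next bound is of a kind standard in cluster expansions.

**Lemma 4.2.** *Let $v_i\ge0$, and suppose that $\mathsf U_{xy}=\sum_{i:\,x,y\in X_i}e^{\eta|X_i|}v_i$ is $\eta$-small. Then*
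$$\sum_{T\text{ connected}:\ x,y\in X_T}\ \prod_{i\in T}v_i\le\mathsf U^+_{xy}.$$
*For $x=y$, the sum is at most $\mathsf U_{xx}$.*

*Proof.* Say that $T$ is anchored at $\Lambda\subset V$ if every connected component $T'$ of $T$ satisfies $X_{T'}\cap\Lambda\ne\emptyset$. We claim that
$$\sum_{T\text{ anchored at }\Lambda}\ \prod_{i\in T}v_i\le e^{\eta|\Lambda|}.\tag{4.1}$$
Restrict the sum to $|T|\le n$ and use induction on $n$, for all $\Lambda$ at once. The case $n=0$ is clear. If $T\neq\emptyset$, then $T_1=\{i\in T:X_i\cap\Lambda\ne\emptyset\}$ is nonempty, and $T\setminus T_1$ is anchored at $X_{T_1}$. Summing first over $T\setminus T_1$ and then over $T_1$ bounds the left side of (4.1) by
$$\prod_{i:\,X_i\cap\Lambda\ne\emptyset}\bigl(1+e^{\eta|X_i|}v_i\bigr)\le\exp\Bigl(\sum_{z\in\Lambda}\mathsf U_{zz}\Bigr)\le e^{\eta|\Lambda|}.$$

A connected $T$ with $x,y\in X_T$ contains a chain of distinct labels $i_1,\dots,i_m$ such that $x\in X_{i_1}$, $y\in X_{i_m}$, and consecutive sets intersect. The rest of $T$ is anchored at $\bigcup_jX_{i_j}$. By (4.1), the sets $T$ containing a given chain contribute at most $\prod_je^{\eta|X_{i_j}|}v_{i_j}$. The sum of this product over chains of length $m$ is at most $(\mathsf U^m)_{xy}$. If $x=y$, one can always take $m=1$. $\square$

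### 4.2. Basic facts

**Lemma 4.3.** *If $\rho$ satisfies Assumption 1, then so does $\mathcal N(\rho)$ for any product channel $\mathcal N$, with the states $\mathcal N_x(\sigma_x)$ and the same numbers $\varepsilon_{z,X}$.*

*Proof.* Put $\mathcal N_X=\bigotimes_{x\in X}\mathcal N_x$, and apply $\mathcal N$ to (2.1). Trace preservation gives $\mathcal N_{V\setminus X}(\rho_{V\setminus X})=\mathcal N(\rho)_{V\setminus X}$. Complete positivity of the factors makes $\mathcal N_X$ positive, so $\pm\mathcal N_X(\omega_{z,X})\le\varepsilon_{z,X}\mathcal N_X(\sigma_X)$. $\square$

**Lemma 4.4.** *Let Assumptions 1 and 2 hold. For $z\in\Lambda\subset V$,*
$$e^{-\eta}\,\sigma_z\otimes\rho_{\Lambda\setminus z}\le\rho_\Lambda\le e^{\eta}\,\sigma_z\otimes\rho_{\Lambda\setminus z}.\tag{4.2}$$
*Consequently, $\rho$ and $\sigma_V$ have the same support, and the states $\mu_X=\sigma_X\otimes\rho_{V\setminus X}$ satisfy*
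$$\rho\le e^{\eta|X|}\mu_X,\qquad \mu_X\le e^{\eta|X|}\mu_u\quad(u\in X).\tag{4.3}$$

*Proof.* Use induction on $|\Lambda|$. Tracing out $V\setminus\Lambda$ in (2.1) gives
$$\pm\bigl(\rho_\Lambda-\sigma_z\otimes\rho_{\Lambda\setminus z}\bigr)\le\sum_{X\ni z}\varepsilon_{z,X}\,\sigma_{X\cap\Lambda}\otimes\rho_{\Lambda\setminus X}.$$
Apply the induction hypothesis within $\Lambda\setminus z$, once for each site of $(X\cap\Lambda)\setminus z$. No application is needed when $|\Lambda|=1$. This gives
$$\sigma_{X\cap\Lambda}\otimes\rho_{\Lambda\setminus X}\le e^{\eta|X|}\sigma_z\otimes\rho_{\Lambda\setminus z}.$$
Now $\sum_{X\ni z}e^{\eta|X|}\varepsilon_{z,X}\le\Gamma_{zz}/2\le\eta/2$. Since $e^{-\eta}\le1-\eta/2$ and $1+\eta/2\le e^\eta$, we obtain (4.2). The other assertions follow by iterating it. $\square$

For Hermitian $\omega\in\mathcal A_X$, put $K_\omega F=\operatorname{tr}_X(\omega F)\in\mathcal A_{V\setminus X}$. For any operator $\nu$ on $V\setminus X$,
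$$\operatorname{tr}\bigl[F^\dagger(\omega\otimes\nu)\bigr]=\operatorname{tr}\bigl[(K_\omega F)^\dagger\nu\bigr],\tag{4.4}$$
where the second trace is over $V\setminus X$. By (2.4), for Hermitian $\nu$ this implies
$$\langle F,F'\rangle_{\omega\otimes\nu}=\langle K_\omega F,F'\rangle_\nu\qquad\text{if }F'\in\mathcal A_{V\setminus X}.\tag{4.5}$$

Write $E_X=K_{\sigma_X}$, so that $E_X=\prod_{u\in X}E_u$. By (4.5), $E_u$ is the orthogonal projection onto $\mathcal A_{V\setminus u}$ for the inner product of any invertible state of the form $\sigma_u\otimes\nu$. This applies to $\mu_X$ whenever $u\in X$. Telescoping $1-\prod_{u\in X}E_u$ therefore gives
$$\|F-E_XF\|_{\mu_X}\le\sum_{u\in X}\|F-E_uF\|_{\mu_X}.\tag{4.6}$$

### 4.3. Proof of Theorem 2.2

Fix $x$, $s$ and $\lambda$. The state (2.3) is the image of $\rho$ under a channel at $x$ that fixes $\sigma_x$. By Lemma 4.3, it satisfies (2.1) with the same $\sigma_z$ and $\varepsilon_{z,X}$. The coefficients with $x\notin X$ are unchanged, while
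$$\omega_{z,X}(s)=s\,\omega_{z,X}+(1-s)\,\sigma_x\otimes\operatorname{tr}_x\omega_{z,X}\qquad(x\in X).$$
Hence
$$\dot\omega_{z,X}=0\quad(x\notin X),\qquad\pm\dot\omega_{z,X}\le2\varepsilon_{z,X}\sigma_X\quad(x\in X).\tag{4.7}$$

In the next lemma, and in the proof of part 1, the symbols $\rho$, $\omega_{z,X}$ and $\mu_X$ refer to the value $s$. Put
$$g_z=\|L-E_zL\|_{\mu_z}.$$

**Lemma 4.5.** *For every $z\in V$, $\ g_z\le\Gamma_{zx}+\sum_u\Gamma_{zu}g_u$.*

*Proof.* Fix $z$. All sums over $X$ are over sets containing $z$. Abbreviate $\omega_X=\omega_{z,X}$, $\varepsilon_X=\varepsilon_{z,X}$ and $K_X=K_{\omega_X}$. Put
$$F=L-E_zL,\qquad L_X=L-E_XL .$$
We compute $\langle F,L\rangle_\rho$ in two ways.

First, differentiate (2.1) in $s$:
$$\dot\rho=\sigma_z\otimes\dot\rho_{V\setminus z}+\sum_X\omega_X\otimes\dot\rho_{V\setminus X}+\sum_{X\ni x}\dot\omega_X\otimes\rho_{V\setminus X}.$$
Multiply by $F^\dagger$ and take the trace. The first term on the right vanishes by (4.4), because $E_zF=0$. Using (4.4) and (2.5) for the other terms,
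$$\langle F,L\rangle_\rho=\sum_X\langle K_XF,L\rangle_\rho+\sum_{X\ni x}\langle F,1\rangle_{\dot\omega_X\otimes\rho_{V\setminus X}}.$$

Second, insert (2.1) itself into the form (2.4). We have $\langle F,L\rangle_{\mu_z}=g_z^2$. In the term indexed by $X$, split $L=L_X+E_XL$ and apply (4.5) to the second part. This gives
$$\langle F,L\rangle_\rho=g_z^2+\sum_X\Bigl[\langle F,L_X\rangle_{\omega_X\otimes\rho_{V\setminus X}}+\langle K_XF,E_XL\rangle_\rho\Bigr].$$

When the two expressions are equated, only local variations of $L$ remain:
$$g_z^2=\sum_{X\ni x}\langle F,1\rangle_{\dot\omega_X\otimes\rho_{V\setminus X}}+\sum_X\Bigl[\langle K_XF,L_X\rangle_\rho-\langle F,L_X\rangle_{\omega_X\otimes\rho_{V\setminus X}}\Bigr].\tag{4.8}$$

We now bound the right side. By (4.3) and (4.6),
$$\|F\|_{\mu_X}\le e^{\eta|X|/2}g_z,\qquad\|L_X\|_{\mu_X}\le e^{\eta|X|/2}\sum_{u\in X}g_u,\qquad\|L_X\|_\rho\le e^{\eta|X|}\sum_{u\in X}g_u .$$
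The norms $\|\cdot\|_\rho$ and $\|\cdot\|_{\mu_X}$ agree on $\mathcal A_{V\setminus X}$, and $\pm\omega_X\otimes\rho_{V\setminus X}\le\varepsilon_X\mu_X$. So (4.5) and Lemma 4.1 give
$$\|K_XF\|_\rho^2=\langle F,K_XF\rangle_{\omega_X\otimes\rho_{V\setminus X}}\le\varepsilon_X\|F\|_{\mu_X}\|K_XF\|_\rho .$$
Thus $\|K_XF\|_\rho\le\varepsilon_X\|F\|_{\mu_X}$. Apply the Cauchy–Schwarz inequality to the first term in the bracket of (4.8), and Lemma 4.1 to the second. The bracket has modulus at most
$$\varepsilon_X\bigl(e^{3\eta|X|/2}+e^{\eta|X|}\bigr)g_z\sum_{u\in X}g_u\le2e^{2\eta|X|}\varepsilon_X\,g_z\sum_{u\in X}g_u .$$
By (4.7), Lemma 4.1 and $\|1\|_{\mu_X}=1$, each term of the first sum in (4.8) has modulus at most $2e^{\eta|X|/2}\varepsilon_Xg_z$. Summing over $X$,
$$g_z^2\le g_z\Bigl(\Gamma_{zx}+\sum_u\Gamma_{zu}g_u\Bigr).\qquad\square$$

*Proof of Theorem 2.2.* 1. The numbers $g_z$ are finite and $\Gamma^n\to0$. Iterating Lemma 4.5 gives $g_y\le\Gamma^+_{yx}$. Since $E_yL\in\mathcal A_{V\setminus y}$, the assertion follows from (4.3):
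$$\|L-E_yL\|_\rho^2\le e^\eta g_y^2\le2(\Gamma_{yx}^+)^2 .$$

2. Write $A=\{x_1,\dots,x_m\}$ and $C=\{y_1,\dots,y_n\}$. By the chain rule,
$$I(A:C\mid B)=\sum_{i,j}I\bigl(x_i:y_j\mid B\cup\{x_1,\dots,x_{i-1},y_1,\dots,y_{j-1}\}\bigr).$$
Fix one term. Compose $\mathcal N$ with the trace at every site that does not occur in it. The term then equals $I(x_i:y_j\mid V\setminus\{x_i,y_j\})$ in the resulting state. By Lemma 4.3, that state satisfies Assumptions 1 and 2 with the same $\Gamma$. Restrict its sites to the supports of the new one-site states, as in Section 2.2. Part 1 and Proposition A.1 bound the term by
$$\int_0^1(1-s)\,2(\Gamma^+_{y_jx_i})^2\,ds=(\Gamma^+_{y_jx_i})^2.\qquad\square$$

### 4.4. Proof of Theorem 2.3

Put $\mathsf U=\mathsf J/6$ and
$$w_Y=\sum_{T\text{ connected}:\ X_T=Y}W_T,\qquad\mathsf P_{xy}=\sum_{Y\ni x,y}e^{4\eta|Y|}\|w_Y\| .$$
Lemma 4.2, with $v_i=e^{4\eta|X_i|}u_i$, gives
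$$\mathsf P\le\mathsf U^+,\qquad\mathsf P_{zz}\le\mathsf U_{zz}\le\eta/6.\tag{4.9}$$
In particular, the row sums of $\mathsf P$ are less than $1/5$. Put
$$\mathsf G=1+\mathsf P^+,\qquad\gamma=e^{-2\eta}+\eta/6 .$$
Then $\mathsf G=1+\mathsf P\mathsf G$. Also $\gamma<1$, because $e^{-2\eta}\le1-\eta$.

For $\Lambda\subset V$, let
$$m(\Lambda)=\sum_{T:\,X_T\cap\Lambda=\emptyset}W_T\in\mathcal A_{V\setminus\Lambda},$$
so that $m(\emptyset)=M$. Let $z\notin\Lambda'$. Classifying $T$ by the component, if any, that covers $z$ gives
$$m(\Lambda')=m(\Lambda'\cup z)+\sum_{Y\ni z,\ Y\cap\Lambda'=\emptyset}w_Y\,m(\Lambda'\cup Y).\tag{4.10}$$
For each nonempty $\Lambda$, choose a site $z=z(\Lambda)\in\Lambda$ and put $\Lambda'=\Lambda\setminus z$. Applying $\tau_z$ to (4.10),
$$m(\Lambda)=\tau_zm(\Lambda')-\sum_{Y\ni z,\ Y\cap\Lambda'=\emptyset}(\tau_zw_Y)\,m(\Lambda'\cup Y).\tag{4.11}$$
The next lemma solves these equations in terms of partial traces of $M$.

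**Lemma 4.6.** *There are Hermitian operators $a(\Lambda,X)\in\mathcal A_{X\setminus\Lambda}$, equal to zero unless $\Lambda\subset X$, such that*
$$m(\Lambda)=\sum_Xa(\Lambda,X)\,\tau_XM\qquad\text{for all }\Lambda\subset V.$$
*They can be chosen so that the quantities*
$$n(\Lambda)=e^{-4\eta|\Lambda|}\sum_Xe^{2\eta|X|}\|a(\Lambda,X)\|,\qquad n_u(\Lambda)=e^{-4\eta|\Lambda|}\sum_{X\ni u}e^{2\eta|X|}\|a(\Lambda,X)\|$$
*satisfy $n(\Lambda)\le1$ and $n_u(\Lambda)\le\sum_{v\in\Lambda}\mathsf G_{vu}$.*

*Proof.* Consider Hermitian arrays $a$ with the stated supports, such that $a(\emptyset,\emptyset)=1$ and $a(\emptyset,X)=0$ for $X\ne\emptyset$. Define a new array $\tilde a$ by keeping the values at $\Lambda=\emptyset$ and otherwise setting
$$\tilde a(\Lambda,X)=\sum_{X':\,X'\cup z=X}\tau_za(\Lambda',X')-\sum_Y(\tau_zw_Y)\,a(\Lambda'\cup Y,X).$$
Here $z$, $\Lambda'$ and the range of $Y$ are as in (4.11). The two factors in the last product act on disjoint sets. Hence $\tilde a$ is again Hermitian and has the stated supports. The corresponding quantities for $\tilde a$ satisfy
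$$\tilde n(\Lambda)\le e^{-2\eta}n(\Lambda')+\sum_Ye^{4\eta|Y|}\|w_Y\|\,n(\Lambda'\cup Y),$$
$$\tilde n_u(\Lambda)\le e^{-2\eta}\bigl[n_u(\Lambda')+\mathbf 1\{u=z\}\,n(\Lambda')\bigr]+\sum_Ye^{4\eta|Y|}\|w_Y\|\,n_u(\Lambda'\cup Y).$$
The first inequality also applies to the difference of two arrays. By (4.9), the map $a\mapsto\tilde a$ is a contraction with factor $\gamma$ for the norm $\max_\Lambda n(\Lambda)$.

The arrays satisfying the two asserted bounds form a closed set. It contains the array that vanishes for all $\Lambda\ne\emptyset$. It is also invariant, since for $a$ in this set and $\Lambda\neq\emptyset$ we have $\tilde n(\Lambda)\le\gamma$ and
$$\tilde n_u(\Lambda)\le\gamma\sum_{v\in\Lambda'}\mathsf G_{vu}+\mathbf 1\{u=z\}+(\mathsf P\mathsf G)_{zu}\le\sum_{v\in\Lambda}\mathsf G_{vu}.$$
The fixed point $a$ therefore satisfies both bounds.

It remains to identify $\hat m(\Lambda)=\sum_Xa(\Lambda,X)\tau_XM$. For $F\in\mathcal A_{X'}$,
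$$\tau_z(F\,\tau_{X'}M)=(\tau_zF)\,\tau_{X'\cup z}M,$$
because one of the two factors on the left acts trivially on $z$. So $\hat m$ solves (4.11), and $\hat m(\emptyset)=M$. By (4.11), the number
$$\delta=\max_\Lambda e^{-4\eta|\Lambda|}\|m(\Lambda)-\hat m(\Lambda)\|$$
satisfies $\delta\le\gamma\delta$. Hence $\delta=0$. $\square$

*Proof of Theorem 2.3.* For $z\in X$, put
$$b_{z,X}=\sum_{Y\ni z}w_Y\,a(Y,X),$$
a Hermitian element of $\mathcal A_X$. By (4.10) with $\Lambda'=\emptyset$ and Lemma 4.6,
$$M=m(\{z\})+\sum_{X\ni z}b_{z,X}\,\tau_XM .$$
Applying $1-\tau_z$ removes the first term on the right, and gives
$$M=\tau_zM+\sum_{X\ni z}(b_{z,X}-\tau_zb_{z,X})\,\tau_XM .$$
With every $\sigma_x$ maximally mixed, $\tau_XM/\operatorname{tr}M=\sigma_X\otimes\rho_{V\setminus X}$. So (2.1) holds with
$$\omega_{z,X}=(b_{z,X}-\tau_zb_{z,X})\,\sigma_X,\qquad\varepsilon_{z,X}=2\|b_{z,X}\| .$$

By Lemma 4.6,
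$$\Gamma_{zu}\le4\sum_{Y\ni z}e^{4\eta|Y|}\|w_Y\|\,n_u(Y)\le4(\mathsf P\mathsf G)_{zu}=4\mathsf P^+_{zu}.$$
Using $n_z(Y)\le n(Y)\le1$ instead gives $\Gamma_{zz}\le4\mathsf P_{zz}\le\eta$. By (4.9),
$$\Gamma\le4(\mathsf U^+)^+=4\mathsf U(1-2\mathsf U)^{-1}.$$
The row sums of $\mathsf U$ are less than $1/6$, so those of the last matrix are less than 1. Thus $\Gamma$ is $\eta$-small, and
$$\Gamma^+\le4\mathsf U(1-6\mathsf U)^{-1}\le\mathsf J^+.\qquad\square$$

### 4.5. Proofs for terms of bounded size

**Lemma 4.7.** *Let $\mathsf M$ be a symmetric nonnegative matrix with row sums at most $\theta\le1/5$. Suppose that $\mathsf M_{xy}=0$ unless $x$ and $y$ are equal or adjacent. For disjoint $A$ and $C$,*
$$\sum_{x\in A,\,y\in C}(\mathsf M_{xy}^+)^2\le2\min(|\partial A|,|\partial C|)\,\theta^{2\operatorname{dist}(A,C)}.$$

*Proof.* Let $d=\operatorname{dist}(A,C)$. For $x\in A$ and $y\in C$, the entry $\mathsf M^+_{xy}$ is a sum over walks of length at least $d$. It is therefore at most $\theta^d/(1-\theta)$.

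Split each walk at its last visit to $A$, which is at a site $v\in\partial A$. For fixed $v$, the initial parts have total weight at most $1/(1-\theta)$, by symmetry of $\mathsf M$. The final parts have total weight at most $\theta^d/(1-\theta)$. Hence
$$\sum_{x\in A,\,y\in C}\mathsf M^+_{xy}\le|\partial A|\,\theta^d(1-\theta)^{-2}.$$
Multiply the two bounds and use $(5/4)^3<2$. The roles of $A$ and $C$ can be exchanged. $\square$

*Proof of Proposition 3.1.* With $\eta=1/(5k)$, we have $6e^{5\eta|X_i|}\le6e\le18$. So $\mathsf J_{xx}\le18\bar u\le\eta$, and the row sums of $\mathsf J$ are at most $18k\bar u\le1/5$. Now apply Theorem 2.3, Theorem 2.2 and Lemma 4.7. $\square$

*Proof of Theorem 2.1.* Group the terms of the exponential series by the set of labels that occur in them, as in the usual high-temperature expansion (see, e.g., [12]). Then $e^{-\beta H}=\sum_TW_T$, where
$$W_T=\sum_{n\ge0}\frac{(-\beta)^n}{n!}\sum_{\substack{(i_1,\dots,i_n):\\ \{i_1,\dots,i_n\}=T}}h_{i_1}\cdots h_{i_n}=\sum_{T'\subset T}(-1)^{|T\setminus T'|}\exp\Bigl(-\beta\sum_{i\in T'}h_i\Bigr).\tag{4.12}$$
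The second expression shows that $W_T$ is Hermitian and factorizes over disjoint supports. Replacing each $-h_i$ by $\|h_i\|$ in the first gives $\|W_T\|\le\prod_{i\in T}u_i$, with $u_i=e^{\beta\|h_i\|}-1$. Thus Assumption 3 holds.

Since $\beta\|h_i\|\le1/100$, we have $u_i\le1.01\beta\|h_i\|$. Hence $\bar u\le1/(90k)$. By Proposition 3.1, Assumption 4 holds and $\mathsf J\le\mathsf H$. The row sums of the symmetric matrix $\mathsf H$ are at most $20\beta kJ\le1/5$. The first inequality in (2.2) follows from Theorems 2.2 and 2.3, and the second from Lemma 4.7. $\square$

*Proof of Proposition 3.2.* Constants $c$ below depend only on $n,p_0,D,R,q$. Order the sites. Let $\Lambda_{x,r}$ be the set of sites that precede $x$ and lie within $\ell^\infty$-distance $rR$ of it. By the chain rule,
$$S(\rho^p)=\sum_x\Bigl[S(\rho^p_x)-\sum_{r\ge1}f_{x,r}(p)\Bigr],\qquad f_{x,r}(p)=I(x:\Lambda_{x,r}\setminus\Lambda_{x,r-1}\mid\Lambda_{x,r-1})_{\rho^p}.$$
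Theorem 2.1 gives $0\le f_{x,r}\le2\cdot25^{-r}$. Also, $f_{x,r}$ is a signed sum of four entropies, each involving at most $m=(2rR+1)^D$ sites.

Let $|\Lambda|\le m$ and $p\in[p_0/2,1-p_0/2]$. Write
$$\rho^p_\Lambda=\sum_{a\in\{0,1\}^\Lambda}\pi_a(p)\nu_a,$$
where the $\nu_a$ are fixed states and $\pi_a(p)$ are the Bernoulli weights. For complex $\zeta$ with $|\zeta|\le p_0/(8m)$,
$$|\pi_a(p+\zeta)/\pi_a(p)-1|\le e^{1/4}-1<\tfrac12 .$$
The support of $\rho_\Lambda^p$ does not depend on $p$. On this support, $\rho_\Lambda^{p+\zeta}$ has positive definite Hermitian part and trace norm at most $3/2$. It therefore has at most $q^m$ eigenvalues, all in the open right half-plane, whose moduli sum to at most $3/2$. So its entropy is holomorphic in $\zeta$ and bounded by $cm$.

By Cauchy's estimate, $|f_{x,r}^{(n+1)}|\le cm^{n+2}$ on $[p_0/2,1-p_0/2]$. The same argument with $m=1$ bounds the $n$th derivative of $S(\rho_x^p)$ by $c$.

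For $p\in[p_0,1-p_0]$, compare $f_{x,r}^{(n)}(p)$ with the $n$th difference quotient of step $h=2^{-r/n}p_0/(2n)$. The mean value theorem gives
$$|f^{(n)}_{x,r}(p)|\le(2/h)^n\cdot2\cdot25^{-r}+nh\cdot cm^{n+2}.$$
The right side is summable in $r$. Summing over $r$ and $x$ completes the proof. $\square$

## Appendix

Here we record the relation between scores and CMI. It requires no assumption on the dependence among the sites, and it is a case of the representation of relative entropy by monotone metrics [15, 18].

**Proposition A.1.** *Let $\rho$ and $\sigma_x$ be invertible states, and let $y\ne x$. With $\rho(s)$ and $L_{s,\lambda}$ as in (2.3) and (2.5),*
$$I(x:y\mid V\setminus\{x,y\})_\rho=\int_0^1(1-s)\int_0^1\min_{F\in\mathcal A_{V\setminus y}}\|L_{s,\lambda}-F\|^2_{\rho(s)}\,d\lambda\,ds,$$
*where the norm is that of (2.4) with the same $\lambda$.*

*Proof.* Let $\varphi(s)$ be the CMI on the left, evaluated in the state $\rho(s)$. Since $\rho(0)=\sigma_x\otimes\rho_{V\setminus x}$, we have $\varphi(0)=0$. The marginals that omit $x$ do not depend on $s$, so
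$$\varphi'(s)=\operatorname{tr}\bigl[\dot\rho\,\bigl(\ln\rho(s)-\ln\rho(s)_{V\setminus y}\bigr)\bigr].$$
At $s=0$, the difference of logarithms acts trivially on $x$. Since $\operatorname{tr}_x\dot\rho=0$, it follows that $\varphi'(0)=0$.

In an eigenbasis of $\rho(s)$, with eigenvalues $p_i$, the score has entries $\dot\rho_{ij}/(\lambda p_j+(1-\lambda)p_i)$. Therefore
$$\frac d{ds}\operatorname{tr}[\dot\rho\ln\rho(s)]=\sum_{i,j}|\dot\rho_{ij}|^2\,\frac{\ln p_i-\ln p_j}{p_i-p_j}=\int_0^1\|L_{s,\lambda}\|_{\rho(s)}^2\,d\lambda,$$
where the quotient means $1/p_i$ when $p_i=p_j$. The same formula holds for the marginal on $V\setminus y$ and its score $L'_{s,\lambda}\in\mathcal A_{V\setminus y}$.

Both scores satisfy (2.5) for all $F\in\mathcal A_{V\setminus y}$. Hence $L'_{s,\lambda}$ is the orthogonal projection of $L_{s,\lambda}$ onto that subalgebra, and
$$\varphi''(s)=\int_0^1\|L_{s,\lambda}-L'_{s,\lambda}\|_{\rho(s)}^2\,d\lambda .$$
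The assertion follows from Taylor's formula, $\varphi(1)=\int_0^1(1-s)\varphi''(s)\,ds$. $\square$
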